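\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\newcommand{\LB}{\underline{R}}

\title{Multicolour Ramsey numbers of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly the three-colour Ramsey number of every tree with small maximum degree. For some constant $c>0$, if $T$ is an $n$-vertex tree with $\Delta(T)\le n^c$ whose bipartition classes have sizes $t_1\ge t_2$, then $R_3(T)=3t_1+t_2-2$. This extends a 2007 theorem of Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy, and Szemer\'edi from paths to trees. For every $k$, we also find the $k$-colour Ramsey number when $t_1/t_2$ is large in terms of $k$. For odd $k$ it is $k(t_1-1)+t_2+1$, with no condition on the degrees, and for even $k$ it is $k(t_1-1)+1$ provided that $\Delta(T)$ is at most a small power of $n$.
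\end{abstract}

\section{Introduction}\label{sec:intro}

The $k$-colour Ramsey number $R_k(H)$ of a graph $H$ is the least $N$ for which a monochromatic copy of $H$ appears however the edges of $K_N$ are coloured with $k$ colours. Exact values are rare, and most of those known are for two colours and for very sparse graphs. Throughout this paper, $T$ is a tree with $n\ge2$ vertices and bipartition classes $V_1$ and $V_2$ of sizes $t_1\ge t_2$.

With two colours, trees are now well understood. Gerencs\'er and Gy\'arf\'as~\cite{GG} found the Ramsey numbers of paths in 1967, and in 1974 Burr~\cite{Burr} conjectured that $R_2(T)=\max\{t_1+2t_2,2t_1\}-1$ whenever $t_2\ge2$. Some double stars are counterexamples~\cite{GHK,NSZ}. However, Haxell, \L uczak, and Tingley~\cite{HLT} proved in 2002 that the formula is asymptotically correct if $\Delta(T)=o(n)$, and in 2025 Montgomery, Pavez-Sign\'e, and Yan~\cite{MPY} proved that it is exact if $\Delta(T)\le cn$ for a small constant $c$. Yan~\cite{Yan} then gave an off-diagonal version. Das, Reed, and Skokan~\cite{DRS} essentially located the degree at which the formula fails when $t_1\ge500t_2$.

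Much less is known for more colours. The Erd\H os--S\'os conjecture, proved in 2026 (see~\cite{Wood}, and Reed and Stein~\cite{RS} for the dense case), gives $R_k(T)\le k(n-2)+2$, but this bound takes no account of the shape of $T$. Burr and Roberts~\cite{BR} determined $R_k(T)$ for stars in 1973. In 1975, Faudree and Schelp~\cite{FS} conjectured that the three-colour Ramsey number of the $n$-vertex path is $2n-1$ for odd $n$ and $2n-2$ for even $n$. In 2007 this was proved asymptotically by Figaj and \L uczak~\cite{FL}, and exactly for large $n$ by Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy, and Szemer\'edi~\cite{GRSS}. A theorem of Mota, S\'ark\"ozy, Schacht, and Taraz~\cite{MSST} extends the asymptotic value $(2+o(1))n$ to bounded degree trees with $t_1=(1+o(1))t_2$. At the other extreme, Ruotolo and Song~\cite{RuS} determined $R_k(T)$ for odd $k$ when $T$ is a sufficiently unbalanced double star or subdivided star. Further cases of these two families were settled recently by Zhao, Mao, and Zhou~\cite{ZMZ} and by Niu~\cite{Niu}.

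The following construction gives a lower bound for all trees; for odd $k$, a colouring of this kind was used for double stars in~\cite{RuS}. Take disjoint sets $Y_1,\dots,Y_k$ of size $t_1-1$. For all $i,j\in[k]$, including $i=j$, give the edges between $Y_i$ and $Y_j$ the colour $i+j$ modulo $k$. Each monochromatic component then has fewer than $t_1$ vertices, or is bipartite with fewer than $t_1$ vertices in each class, so it does not contain $T$. If $k$ is odd, then the colours $2i$, $i\in[k]$, are distinct. We can then add a set $Y_0$ of $t_2$ vertices, coloured arbitrarily inside and joined to each $Y_i$ in colour $2i$, since every monochromatic component meeting $Y_0$ has at most $n-1$ vertices. Therefore,
\begin{equation}\label{eq:lower}
R_k(T)\ge \LB_k(T):=\begin{cases}k(t_1-1)+t_2+1&\text{if $k$ is odd,}\\ k(t_1-1)+1&\text{if $k$ is even.}\end{cases}
\end{equation}
Our main result is that, for three colours, this is the exact answer for every tree with small maximum degree, whatever the ratio of $t_1$ to $t_2$.

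\begin{theorem}\label{thm:three}
There is a constant $c>0$ for which every $n$-vertex tree $T$ with $\Delta(T)\le n^c$ and class sizes $t_1\ge t_2$ has $R_3(T)=3t_1+t_2-2$.
\end{theorem}

For paths this is the theorem of~\cite{GRSS}, which we do not use in the proof. If $T$ is sufficiently unbalanced, then we can drop the degree condition and allow any odd number of colours.

\begin{theorem}\label{thm:odd}
Let $k\ge2$. Every tree $T$ with class sizes satisfying $t_1\ge(2k)^{k+2}t_2$ has $R_k(T)\le k(t_1-1)+t_2+1$, and equality holds if $k$ is odd.
\end{theorem}

Thus, for odd $k$, the Ramsey number of a sufficiently unbalanced tree depends only on $t_1$ and $t_2$. For two colours this is false~\cite{DRS}. Theorem~\ref{thm:odd} extends the formula of Ruotolo and Song to trees of arbitrary shape, though for their two families a smaller ratio $t_1/t_2$ is known to suffice. For even $k\ge4$, some double stars attain the upper bound in Theorem~\ref{thm:odd}~\cite{ZMZ}, so a degree condition is needed for~\eqref{eq:lower} to be tight.

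\begin{theorem}\label{thm:even}
For every even $k\ge4$, there is a constant $c>0$ for which every $n$-vertex tree $T$ with $\Delta(T)\le n^c$ and class sizes satisfying $t_2\le ct_1$ has $R_k(T)=k(t_1-1)+1$.
\end{theorem}

The constants $c$ come from the regularity lemma and a compactness argument, and are not explicit. The degree bound in Theorem~\ref{thm:three} is more restrictive than the linear bound in~\cite{MPY}, and we do not know whether it can be relaxed to $\Delta(T)\le cn$ for all ratios $t_1/t_2$.

For Theorems~\ref{thm:three} and~\ref{thm:even} we follow the stability scheme of Montgomery, Pavez-Sign\'e, and Yan~\cite{MPY}. In its stability part, the tree is cut into small pieces which are distributed at random over the reduced graph. In its extremal part, a random embedding is completed by Hall's theorem, and any vertex linking two dense pairs of one colour is used as the image of a cut vertex of the tree. The argument in~\cite{MPY} starts from a two-colour structure found in~\cite{HLT}, which is not available here. Instead, we use linear programming duality to turn the failure of the random distribution into a finite weighted object, which we call a template, and we classify the templates of the critical weight. The proof of Theorem~\ref{thm:odd} is short and uses no regularity. It embeds the tree, without its leaves in $V_1$, in all $k$ colours at once, and selects a colour only afterwards.

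In Section~\ref{sec:prelim} we divide the proof into its two parts and record the tools we need. Theorem~\ref{thm:odd} is proved in Section~\ref{sec:odd}, and Section~\ref{sec:embed} contains two embedding lemmas. The stability part is carried out in Section~\ref{sec:stability} and the extremal part in Section~\ref{sec:extremal}.

\section{Proof overview and preliminaries}\label{sec:prelim}

\subsection{The stability and extremal parts}\label{sec:division}

To avoid long hierarchies of constants, we work with sequences of counterexamples.

\begin{definition}\label{def:bad}
A \emph{$k$-colour bad sequence} is a sequence of pairs $(T,G)$, where $T$ is a tree and $G$ is a $k$-coloured complete graph on $\LB_k(T)$ vertices with no monochromatic copy of $T$, along which
\[n\to\infty,\qquad \Delta(T)=n^{o(1)},\qquad t_1/n\to a,\qquad t_2/n\to b\]
for some $a\ge b\ge0$ with $a+b=1$.
\end{definition}

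We suppress the index of the sequence and always assume that it is large. Asymptotic notation refers to the sequence, and estimates on degrees are uniform over the vertices concerned. A pair $(U,U')$ of vertex sets \emph{has colour $i$} if all but $o(n^2)$ of the edges with one end in $U$ and the other in $U'$ have colour $i$. In this case, after deleting $o(n)$ vertices from $U$, each remaining vertex is joined in colour $i$ to all but $o(n)$ vertices of $U'$.

For distinct $i,j\in\{0,1,2,3\}$, let $i\oplus j\in[3]$ be their binary sum without carries. This is a proper $3$-edge-colouring of $K_4$, and any permutation of the four vertices only permutes the colours.

\begin{definition}\label{def:extremal}
A bad sequence is of \emph{Type I}, \emph{II}, or \emph{III} if, after permuting the colours, the corresponding condition below holds.
\begin{enumerate}[label=\textbf{\Roman*}]
\item We have $k=3$, and there are a partition $V(G)=B_1\cup B_2\cup B_3$ and a set $A\subset B_1$ such that $|B_1|=(1+o(1))n$, $|B_2|,|B_3|=(a+o(1))n$, $|A|\ge t_2+\Omega(n)$, and $(A,B_i)$ has colour $i$ for each $i\in[3]$.
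\item We have $k=3$ and $a=b$, and $V(G)$ has a partition into sets $A_0,A_1,A_2,A_3$ of size $(1/2+o(1))n$ such that $(A_i,A_j)$ has colour $i\oplus j$ whenever $i\ne j$.
\item We have $b=0$ and $k$ is even. For each colour $i$, there are a partition of $V(G)$ into $k$ sets of size $(1+o(1))n$, called \emph{$i$-cells}, and an involution $P\mapsto P^*$ of the $i$-cells such that every $(P,P^*)$ has colour $i$. Moreover, $P^*\ne P$ for every $1$-cell $P$.
\end{enumerate}
\end{definition}

The two parts of the proof are the following.

\begin{theorem}\label{thm:stability}
Every $3$-colour bad sequence has a subsequence of Type I or Type II. If $k$ is even, then every $k$-colour bad sequence with $b=0$ has a subsequence of Type III.
\end{theorem}

\begin{theorem}\label{thm:extremal}
There is no bad sequence of Type I, Type II, or Type III.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:even}]
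The lower bounds are given by~\eqref{eq:lower}. Suppose that one of the upper bounds fails with $c=1/j$ for every $j\in\mathbb N$. A single edge is not a counterexample, so the $j$th counterexample has $2\le\Delta(T)\le n^{1/j}$. Hence a subsequence of the counterexamples is a bad sequence, with $b=0$ in the case of Theorem~\ref{thm:even}. This contradicts Theorems~\ref{thm:stability} and~\ref{thm:extremal}.
\end{proof}

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$, and $G_i$ for the spanning subgraph of $G$ formed by the edges of colour $i$. A statement under the assumption $\mu\ll\alpha$ holds whenever $\mu$ is sufficiently small in terms of $\alpha$, and longer hierarchies are read from right to left. We omit rounding where it does not matter.

\subsection{Concentration}

\begin{lemma}[McDiarmid's inequality~\cite{McD}]\label{lem:mcd}
Let $Z$ be a function of $m$ independent random variables, and suppose that altering the $j$th variable changes $Z$ by at most $c_j$. Then, for every $t>0$, we have $\mathbb P(|Z-\mathbb EZ|\ge t)\le2\exp(-2t^2/\sum_jc_j^2)$.
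\end{lemma}

\subsection{Trees}

Call a set $X$ of vertices in a forest \emph{closed} if every vertex outside $X$ has at most one neighbour in $X$.

\begin{lemma}\label{lem:trees}
Let $T$ be an $n$-vertex tree and let $0<\xi<1$.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{t:leaves} At most $t_2-1$ vertices of $V_1$ are not leaves.
\item\label{t:cut} There is a set $X$ of at most $1/\xi$ vertices such that no component of $T-X$ has more than $\xi n$ vertices.
\item\label{t:split} $T$ is the union of two subtrees which share exactly one vertex and each have between $\lceil n/3\rceil$ and $\lceil2n/3\rceil$ vertices.
\item\label{t:closed} Every set $X$ of vertices in a forest lies in a closed set of size at most $2|X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~\ref{t:leaves} holds because the degrees in $V_1$ sum to $t_1+t_2-1$. For~\ref{t:cut}, root $T$, and repeatedly take a lowest vertex whose subtree has more than $\xi n$ vertices, add it to $X$, and discard its subtree. Part~\ref{t:split} is~\cite[Corollary~2.14]{MPY}. For~\ref{t:closed}, repeatedly add a vertex with at least two neighbours in the current set. Each addition reduces the number of components induced by the set, so there are at most $|X|$ additions.
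\end{proof}

\subsection{Szemer\'edi's regularity lemma}

A pair $(W,W')$ of disjoint vertex sets is \emph{$\eps$-regular} if the edge density between any $U\subset W$ and $U'\subset W'$ with $|U|\ge\eps|W|$ and $|U'|\ge\eps|W'|$ is within $\eps$ of the density between $W$ and $W'$. It is \emph{$(\eps,\delta)$-regular} if, in addition, the latter density is at least $\delta$. In this case, for each $U'\subset W'$ with $|U'|\ge\eps|W'|$, at most $\eps|W|$ vertices of $W$ have fewer than $(\delta-\eps)|U'|$ neighbours in $U'$.

\begin{theorem}[see {\cite[Theorem~1.18]{KS}}]\label{thm:reg}
For all $k$ and $\eps>0$, there is $r_0$ such that every sufficiently large $k$-coloured complete graph $G$ has disjoint vertex sets $W_1,\dots,W_r$ of equal size, with $1/\eps\le r\le r_0$, which cover all but $\eps|G|$ vertices and for which all but $\eps r^2$ pairs are $\eps$-regular in every colour.
\end{theorem}

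\section{Proof of Theorem~\ref{thm:odd}: Unbalanced trees}\label{sec:odd}

The first step, which shows that few vertices have large degree in any colour, follows an observation made for two colours in~\cite{DRS}.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By~\eqref{eq:lower}, it suffices to prove the upper bound. Suppose that $G$ is a $k$-coloured complete graph on $N=k(t_1-1)+t_2+1$ vertices with no monochromatic copy of $T$, and note that $kt_1/2<N\le kn$. Let $L$ be the set of leaves in $V_1$ and let $T'=T-L$. By Lemma~\ref{lem:trees}\ref{t:leaves}, each class of $T'$ has at most $t_2$ vertices.

Suppose that a set $Y$ of $2kt_2$ vertices all have degree at least $n$ in $G_i$. As $|Y|\le n/2$, there are at least $|Y|n/2\ge t_2N$ edges of $G_i$ between $Y$ and its complement. These edges contain a subgraph with minimum degree at least $t_2$, into which we can greedily embed $T'$ with $V_2$ in $Y$. The leaves can then be added greedily, a contradiction. Therefore, the set $W$ of vertices with degree less than $n$ in every colour has size at least $N-2k^2t_2\ge N/2$. For each $w\in W$ and $i\in[k]$, we have
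\begin{equation}\label{eq:deg}
d_{G_i}(w)\ge N-1-(k-1)(n-1)\ge t_1-kt_2\ge N/(2k).
\end{equation}

Form a bipartite graph between $W$ and $V(G)^k$ by joining $w$ to $(x_1,\dots,x_k)$ if $wx_i\in E(G_i)$ for every $i\in[k]$. The entries of such a tuple are necessarily distinct. By~\eqref{eq:deg}, this graph has at least $p|W|N^k$ edges, where $p=(2k)^{-k}$. Repeatedly delete vertices of $W$ with degree less than $pN^k/2$, and tuples with degree less than $p|W|/2$. This removes fewer than $p|W|N^k$ edges, so a non-empty subgraph remains.

Embed $T'$ greedily into this subgraph, sending $V_2$ to $W$ and $V_1\setminus L$ to tuples, so that no vertex of $G$ is used twice. To see that this is possible, note that at most $(k+1)t_2$ vertices of $G$ are ever used, and that $pN>2k^3t_2\ge2k(k+1)t_2$. Thus each tuple has at least $pN/4>(k+1)t_2$ neighbours. Each vertex of $W$ has more than $k(k+1)t_2N^{k-1}$ neighbouring tuples, so one of them contains no used vertex.

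Taking the $i$th entry of each tuple gives a copy of $T'$ in $G_i$, and these $k$ copies have the same image of $V_2$. The set $U$ of unused vertices has size
\[N-t_2-k(t_1-|L|)=k(|L|-1)+1.\]
For $z\in L$, let $w_z$ be the image of the neighbour of $z$. Let each $u\in U$ select a colour which appears on $uw_z$ for at least $|L|/k$ of the leaves $z\in L$. Some colour $i$ is selected by at least $|L|$ vertices.

Join $z\in L$ to $u\in U$ if $uw_z$ has colour $i$, and let $\emptyset\ne L'\subset L$. If $|L'|>(1-1/k)|L|$, then every vertex which selected $i$ has a neighbour in $L'$. Otherwise, by~\eqref{eq:deg}, any one element of $L'$ has at least $t_1-(2k+1)t_2\ge(1-1/k)t_1\ge|L'|$ neighbours in $U$. Hall's theorem therefore gives a matching covering $L$, which completes a copy of $T$ in $G_i$, a contradiction.
\end{proof}

\section{Embedding methods}\label{sec:embed}

\subsection{Embedding with regularity}

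Our first lemma embeds $T$ along a weighted matching in one component of a reduced graph. Connected matchings go back to \L uczak~\cite{Luc}, and weights of this kind to~\cite{HLT}. We distribute the pieces of $T$ at random as in~\cite{MPY}, and lead them to their destinations along walks, as Besomi, Pavez-Sign\'e, and Stein~\cite{BPS} did for trees of polynomially bounded degree.

\begin{lemma}\label{lem:regembed}
Let $0<\delta<1$, $\eps=\delta^2/100$, and $1/n\ll c\ll1/r_0,\delta$. Let $W_1,\dots,W_r$ be disjoint sets of $m\ge n/(2r_0)$ vertices in a graph $G$, where $r\le r_0$. Let $R$ be a graph on $[r]$ such that $(W_u,W_v)$ is $(\eps,\delta)$-regular for every $uv\in E(R)$. Let $D$ be a set of ordered pairs $(u,v)$ with $uv\in E(R)$, any two of whose first entries are joined by a walk of even length in $R$.

Let $T$ be an $n$-vertex tree with $\Delta(T)\le n^c$. If some probability distribution $p$ on $D$ satisfies
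\begin{equation}\label{eq:load}
t_1\sum_vp(u,v)+t_2\sum_vp(v,u)\le(1-\delta)m\quad\text{for every }u\in[r],
\end{equation}
then $G$ contains a copy of $T$.
\end{lemma}
\begin{proof}
We first construct a homomorphism $h:T\to R$. There is a walk $u_0u_1\dots u_\ell$ in $R$ with $\ell\le4r_0^3$ in which every element of $D$ appears as $(u_s,u_{s+1})$ for some even $s$. Indeed, we can traverse each element of $D$ forwards and backwards, and then move to the next by an even walk of length at most $2r$.

Let $1/n\ll\xi\ll1/r_0,\delta$, and take $X$ from Lemma~\ref{lem:trees}\ref{t:cut}. Let $\pi$ be $0$ on $V_1$ and $1$ on $V_2$, and put
\[\eta(y)=\min_{x\in X}\big(\operatorname{dist}_T(x,y)+\pi(x)\big).\]
Then $\eta(y)$ has the parity of $\pi(y)$, it changes by exactly $1$ along each edge, and $\eta=\pi$ on $X$. For each component $Q$ of $T-X$, independently choose an element of $D$ according to $p$, and let $s_Q$ be an even position at which it appears in the walk. Define
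\[g(y)=\min\{\eta(y),\,s_Q+\pi(y)\}\quad\text{for }y\in V(Q).\]
On $X$ let $g=\pi$, which agrees with this formula for every $Q$. Then $g$ also changes by exactly $1$ along each edge. Hence $h(y)=u_{g(y)}$ is a homomorphism, and it takes at most two values on the neighbourhood of any vertex.

At most $2|X|n^{c\ell}\le\sqrt n$ vertices are within distance $\ell$ of $X$. Every other vertex is sent to the first or second entry of the pair chosen for its component, according to whether it lies in $V_1$ or $V_2$. By~\eqref{eq:load}, the expected number of these vertices sent to any $u$ is at most $(1-\delta)m$. Since $\sum_Q|Q|^2\le\xi n^2$, Lemma~\ref{lem:mcd} and a union bound give an outcome with $|h^{-1}(u)|\le(1-\delta/2)m$ for all $u\in[r]$.

We now embed each $y$ into $W_{h(y)}$. Reserve a set $W_u'\subset W_u$ of size $\delta m/4$ for each $u$. Root $T$, and call the vertices of $X$ and the components of $T-X$ its \emph{pieces}. There are fewer than $\eps m$ pieces, each with fewer than $\eps m$ vertices. We embed the pieces one at a time, with parents always embedded before their children. When starting a piece, let $F_u$ be the unused part of $W_u\setminus W_u'$, so that $|F_u|\ge\delta m/4$. The \emph{target} of a vertex $y$ in this piece is $W'_{h(y)}$ if $y$ is its top vertex, and $F_{h(y)}$ otherwise.

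We embed $y$ into its target so that, for each $u\in h(N_T(y))$, its image has at least $20\eps m$ neighbours in each of $W_u'$ and $F_u$. As $(\delta-\eps)\delta m/4\ge20\eps m$, regularity shows that this excludes at most $4\eps m$ vertices. Fewer than $\eps m$ vertices of the target have been used. The target has at least $20\eps m$ vertices and, if $y$ has a parent, at least $20\eps m$ of them are adjacent to the image of the parent. Thus $y$ can always be embedded.
\end{proof}

\subsection{Embedding into almost complete pairs}

Let $U$ and $U'$ be equal or disjoint vertex sets in a graph. Say that $(U,U')$ is \emph{$(\mu,\alpha)$-full} if at most $\mu^2n^2$ pairs in $U\times U'$ are non-adjacent, and every vertex of either set has at least $\alpha n$ neighbours in the other. The next lemma needs no spare vertices. It combines a random greedy embedding with Hall's theorem, as in the blow-up lemma~\cite{KSS} and the extremal part of~\cite{MPY}.

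\begin{lemma}\label{lem:full}
Let $1/n\ll\mu\ll\alpha\le1$. Let $G$ be a graph with at most $n/\alpha$ vertices, containing disjoint sets $U_1,\dots,U_r$ of size at least $\alpha n$. Let $T$ be an $n$-vertex tree with $\Delta(T)\le n^{1/3}$, let $X\subset V(T)$ be closed with $|X|\le\sqrt n$, and let $\phi$ be an embedding of $T[X]$ into $G$. Suppose that $f:V(T)\setminus X\to[r]$ satisfies the following.
\begin{enumerate}[label=\upshape\textbf{A\arabic*}]
\item\label{A1} $|f^{-1}(i)|\le|U_i\setminus\phi(X)|$ for every $i\in[r]$.
\item\label{A2} $(U_{f(x)},U_{f(y)})$ is $(\mu,\alpha)$-full for every edge $xy$ of $T-X$.
\item\label{A3} $\phi(x)$ has at most $\mu n$ non-neighbours in $U_{f(y)}$ for every edge $xy$ with $x\in X$ and $y\notin X$.
\end{enumerate}
Then $\phi$ extends to an embedding of $T$ into $G$.
\end{lemma}
\begin{proof}
Note that $r\le\alpha^{-2}$. Call $u\in U_i$ \emph{typical} if it has at most $\mu n$ non-neighbours in each $U_j$ for which $(U_i,U_j)$ is $(\mu,\alpha)$-full. At most $r\mu n$ vertices of $U_i$ are not typical. Remove $\phi(X)$ from the sets $U_i$. Using~\ref{A1}, add isolated vertices to $T-X$ to get a forest $F$, and extend $f$, so that $|f^{-1}(i)|=|U_i|\ge\alpha n/2$ for every $i$.

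Let $d=\lceil8/\alpha\rceil$ and $\mu\ll\beta\ll\alpha$. At most $\alpha n/4$ vertices of $F$ have degree more than $d$, and at most $n^{5/6}$ have a neighbour in $X$. Avoiding these, greedily choose sets $L_i\subset f^{-1}(i)$ of size $\beta n$ whose union $L$ is independent. By Lemma~\ref{lem:trees}\ref{t:closed}, the forest $F-L$ has a closed set $Y\supset N_F(L)$ with $|Y|\le2dr\beta n\le\alpha n/10$.

Order $F-L$ with $Y$ first, so that, within each of $Y$ and its complement, every vertex has at most one earlier neighbour. In this order, embed each $y$ to a uniformly random unused typical vertex of $U_{f(y)}$ which is adjacent to the images of all its embedded neighbours. As $X$ and $Y$ are closed, $y$ has at most three embedded neighbours. By~\ref{A2} and~\ref{A3}, at most $(r+3)\mu n$ unused vertices of $U_{f(y)}$ are unavailable. At least $\beta n$ are unused, so the process succeeds.

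Say that $u\in U_i$ \emph{suits} $z\in L_i$ if it is adjacent to the images of all the neighbours of $z$. Fix $u\in U_i$. When a vertex $y\in N_F(L_i)\subset Y$ is embedded, at least $\alpha n/4$ neighbours of $u$ are available for it, by~\ref{A2} and the bound on $|Y|$. Thus, whatever the earlier choices, $y$ is embedded into $N_G(u)$ with probability at least $q=\alpha^2/4$. The set of $y\in N_F(L_i)$ embedded into $N_G(u)$ therefore stochastically dominates a set $Y'$ which contains each element of $N_F(L_i)$ independently with probability $q$.

The expected number of $z\in L_i$ with $N_F(z)\subset Y'$ is at least $q^d\beta n$. The status of $y$ affects this number by at most $d_F(y)$, and $\sum_yd_F(y)^2\le2n^{4/3}$. By Lemma~\ref{lem:mcd} and a union bound, there is an outcome in which, for every $i$, every $u\in U_i$ suits at least $q^d\beta n/2>d\mu n$ vertices of $L_i$.

Exactly $\beta n$ vertices of $U_i$ are unused. Each $z\in L_i$ is suited by all but $d\mu n$ of them, since its neighbours have typical images. This gives Hall's condition for subsets of $L_i$ of size at most $\beta n-d\mu n$. For any larger subset, every $u\in U_i$ suits one of its elements. Hence each $L_i$ can be matched to unused vertices which suit it. As $L$ is independent, this completes the embedding.
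\end{proof}

Along a bad sequence, we say that a pair of non-empty sets is \emph{full in colour $i$} if it has colour $i$ and every vertex of either set has $\Omega(n)$ neighbours in the other in $G_i$. Lemma~\ref{lem:full} applies to such pairs. We will also use the following consequence, which adapts the idea behind Case~II.B of~\cite{MPY}.

\begin{corollary}\label{cor:bridge}
Along a bad sequence, let $(U_1,U_1')$ and $(U_2,U_2')$ be full in colour $i$, where any two of the four sets are equal or disjoint. Let $z$ be a vertex with $\Omega(n)$ neighbours in $G_i$ in each of $U_1$ and $U_2$. Let $T_1$ and $T_2$ be given by Lemma~\ref{lem:trees}\ref{t:split}, with common vertex $x$. For $j\in[2]$, assign each vertex of $T_j-x$ to $U_j$ if its distance from $x$ is odd, and to $U_j'$ otherwise. Then some set $U$ among the four is assigned more than $|U\setminus\{z\}|$ vertices.
\end{corollary}
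\begin{proof}
Suppose not. The set $X=\{x\}\cup N_T(x)$ is closed. Send $x$ to $z$, and send its neighbours in $T_j$ to distinct vertices of $N_{G_i}(z)\cap U_j$ which are joined in colour $i$ to all but $o(n)$ vertices of $U_j'$. Lemma~\ref{lem:full} extends this to a copy of $T$ in $G_i$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:stability}: Stability}\label{sec:stability}

In Section~\ref{sec:templates} we show that a bad sequence is described in the limit by a template. We classify the three-colour templates in Section~\ref{sec:classify}, and deduce Theorem~\ref{thm:stability} in Section~\ref{sec:stabproof}.

\subsection{Templates}\label{sec:templates}

\begin{definition}\label{def:template}
Let $a\ge b\ge0$. A \emph{$k$-colour template} consists of a finite set $\Omega$ with positive weights $w$, and graphs $\Gamma_1,\dots,\Gamma_k$ on $\Omega$, with loops allowed, such that every pair $xy$, including those with $x=y$, is an edge of at least one $\Gamma_i$.

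For each $i$, the set $\Omega$ is partitioned into \emph{$i$-blocks}, with no edge of $\Gamma_i$ between different $i$-blocks. Each $i$-block $K$ comes with sets $S\subset H\subset K$ such that every edge of $\Gamma_i[K]$ meets $S$ or lies inside $H$. Finally, $K$ is designated as one of the following two kinds.
\begin{itemize}
\item \emph{Solid.} For some $\sigma\in[0,1]$, we have $w(S)\le\sigma b$ and $w(H)\le b+(1-\sigma)a$.
\item \emph{Split.} The graph $\Gamma_i[K]$ is bipartite with classes $K^1$ and $K^2$, and for each $j\in[2]$ there is $\sigma_j\in[0,1]$ with $w(S\cap K^j)\le\sigma_jb$ and $w(H\cap K^{3-j})\le(1-\sigma_j)a$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:template}
Every $k$-colour bad sequence has a subsequence for which there are a fixed $k$-colour template and partitions $V(G)=\bigcup_{x\in\Omega}Y_x$ with the following properties. We have $|Y_x|=(w(x)+o(1))n$ for each $x$, and, whenever $xy\notin E(\Gamma_i)$, there are $o(n^2)$ edges of colour $i$ between $Y_x$ and $Y_y$.
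\end{lemma}
\begin{proof}
Fix $0<\delta<1$, and apply Theorem~\ref{thm:reg} with $\eps=\delta^2/100$ to get clusters $W_1,\dots,W_r$ of size $m$. As $n-1\le|G|\le kn$, we have $m\ge n/(2r_0)$. Let $R_i$ be the graph on $[r]$ of pairs which are $(\eps,\delta)$-regular in $G_i$, and let $\lambda=(1-\delta)m$. Give each vertex of $R_i$ weight $\lambda/n$. We first partition $R_i$ into at most $2k+1$ blocks as in Definition~\ref{def:template}, with $t_1/n$ and $t_2/n$ in place of $a$ and $b$.

Group the components of weight at most $1/2$ into sets of weight at most $1$, at most one of which has weight at most $1/2$. These are solid blocks with $S=\emptyset$, $H=K$, and $\sigma=0$. Each remaining component $K$ will be a block on its own, so there are at most $2k+1$ blocks.

Let $D$ be any set of ordered edges of $R_i[K]$ as in Lemma~\ref{lem:regembed}. As $G_i$ has no copy of $T$, every non-negative function $p$ on $D$ satisfying~\eqref{eq:load} has sum less than $1$. By linear programming duality, there are $y_u\ge0$, $u\in K$, with
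\begin{equation}\label{eq:dual}
t_1y_u+t_2y_v\ge1\ \text{ for all }(u,v)\in D,\qquad\text{and}\qquad\lambda\sum_{u\in K}y_u<1.
\end{equation}
We round this solution using a uniformly random $\theta\in(0,1)$.

\medskip
\noindent\textbf{Case I.} $R_i[K]$ is not bipartite. Then we may let $D$ contain both orientations of every edge. Put
\[H=\{u:ny_u\ge1-\theta\}\qquad\text{and}\qquad S=\{u:ny_u>1+\theta t_1/t_2\}.\]
If $uv$ is an edge and $u\notin H$, then $t_2ny_v>n-t_1(1-\theta)=t_2+\theta t_1$, so $v\in S$. The expected contribution of $u$ to $|H|+|S|t_1/t_2$ is at most $\min\{ny_u,1\}+\max\{ny_u-1,0\}=ny_u$. Hence, for some $\theta$, we have $\lambda|H|+\sigma t_1<n$, where $\sigma=\lambda|S|/t_2$. As $S\subset H$, this implies that $\sigma<1$, and $K$ is a solid block.

\medskip
\noindent\textbf{Case II.} $R_i[K]$ is bipartite, with classes $K^1$ and $K^2$. For $j\in[2]$, let $C_j$ be a vertex cover of $R_i[K]$ which minimises
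\[f_j(C)=|C\cap K^j|/t_1+|C\cap K^{3-j}|/t_2.\]
Apply~\eqref{eq:dual} with the edges oriented from $K^j$ to $K^{3-j}$. The set
\[\{u\in K^j:t_1y_u\ge\theta\}\cup\{v\in K^{3-j}:t_2y_v\ge1-\theta\}\]
is a vertex cover on which $f_j$ has expectation at most $\sum_uy_u$. Thus $\lambda f_j(C_j)<1$.

Let $S=C_1\cap C_2$ and $H=C_1\cup C_2$. If one end of an edge is outside $H$, then the other is in $S$. Therefore each $C_j'=(H\cap K^j)\cup(S\cap K^{3-j})$ is a vertex cover. As $t_1\ge t_2$,
\[f_1(C_1')+f_2(C_2')=|H|/t_1+|S|/t_2\le f_1(C_1)+f_2(C_2).\]
By minimality, $f_j(C_j')=f_j(C_j)<1/\lambda$ for both $j$. So $K$ is a split block, with $\sigma_j=\lambda|S\cap K^j|/t_2$.

\medskip
For each fixed $\delta$, this construction works for all late terms of the sequence. By passing to a subsequence, we may therefore let $\delta\to0$. Number the blocks of each colour with $[2k+1]$, allowing empty solid blocks. Give each cluster a label which records, for every colour, the number of its block, whether it lies in $S$, whether it lies in $H$, and its class if the block is split. The number of possible labels depends only on $k$. Let $Y_x$ be the union of the clusters with label $x$.

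Pass to a subsequence along which each numbered block is always of the same kind, its parameters $\sigma$ or $\sigma_1,\sigma_2$ converge, and each $|Y_x|/n$ converges to some $w(x)$. Let $\Omega=\{x:w(x)>0\}$, and add the $o(n)$ vertices outside $\bigcup_{x\in\Omega}Y_x$ to these sets arbitrarily. The labels define blocks, classes, and sets $S$ and $H$ in $\Omega$, and the required inequalities hold in the limit.

Let $xy\in E(\Gamma_i)$ if $x$ and $y$ lie in one $i$-block, the pair meets $S$ or lies inside $H$, and $x$ and $y$ are in different classes if the block is split. If $xy\notin E(\Gamma_i)$, then $R_i$ has no edge between clusters labelled $x$ and $y$. As $\delta,\eps,1/r\to0$, there are then $o(n^2)$ edges of colour $i$ between $Y_x$ and $Y_y$. Since there are $\Omega(n^2)$ such edges over all colours, even when $x=y$, every pair lies in some $\Gamma_i$.
\end{proof}

Write $N_i(x)$ for the neighbourhood of $x$ in $\Gamma_i$, so that $N_1(x)\cup\dots\cup N_k(x)=\Omega$. Every $i$-block $K$ has the following properties.
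\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} If $x\in K\setminus S$, then $N_i(x)\subset H$ and $w(N_i(x))\le a+b$. If moreover $K$ is split, then $w(N_i(x))\le a$.
\item\label{B2} If $x\in K\setminus H$, then $N_i(x)\subset S$ and $w(N_i(x))\le b$.
\item\label{B3} If $b>0$, then $w(H)+w(S)a/b\le2a$.
\item\label{B4} Let $P,Q\subset K$ be disjoint sets of weight more than $b$, with every pair between them in $\Gamma_i$. If $K$ is solid, then $w(P)+w(Q)\le a+b$. If $K$ is split, then $w(P),w(Q)\le a$.
\end{enumerate}
The first three follow directly from Definition~\ref{def:template}. For~\ref{B4}, note that $P$ and $Q$ lie in opposite classes if $K$ is split. For either kind of block, then, neither set is contained in $S$, and we can apply~\ref{B1} to an element of each.

\subsection{Three-colour templates}\label{sec:classify}

In this subsection we fix a $3$-colour template with $b>0$ and $w(\Omega)=3a+b$. We use $K_i$ for an $i$-block, and $S_i$ and $H_i$ for its associated sets.

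Say that the template is of \emph{Type I} if, after permuting the colours, $\Omega$ has a partition into sets $B_1,B_2,B_3$ of weights $a+b,a,a$, and there is $A\subset B_1$ with $w(A)>b$ and $N_i(x)\subset B_i$ for all $x\in A$ and $i\in[3]$. Say that it is \emph{tetrahedral} if $\Omega$ has a partition into non-empty sets $A_0,\dots,A_3$ such that $A_i\cup A_j$ is an $(i\oplus j)$-block whenever $i\ne j$. In this case, the pairs between $A_i$ and $A_j$ lie in $\Gamma_{i\oplus j}$ and in neither of the other graphs. The template is of \emph{Type II} if it is tetrahedral, $a=b$, and all four parts have weight $a$.

Finally, a triple of blocks $(K_1,K_2,K_3)$ is \emph{good} if every element of $U=\Omega\setminus(S_1\cup S_2\cup S_3)$ lies in at least two of them. Our first lemma is a form of a known description of the components of a three-coloured complete graph (see, for example,~\cite{DM}).

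\begin{lemma}\label{lem:words}
The template has a good triple or is tetrahedral.
\end{lemma}
\begin{proof}
Suppose first that some block, say $K_1$, is all of $\Omega$. By~\ref{B3}, there is some $x\notin H_1$. By~\ref{B2}, $\Omega\setminus S_1\subset N_2(x)\cup N_3(x)$, so the three blocks containing $x$ form a good triple.

Now suppose that no block is all of $\Omega$. The \emph{word} of an element is the triple of blocks containing it. Any two words agree in some position, and no position is constant over all the words.

Suppose that two distinct words agree in two positions, say both begin with $K_1,K_2$. Then every word has first entry $K_1$ or second entry $K_2$. There are words whose first entry is not $K_1$, and words whose second entry is not $K_2$. Any word of the former kind must agree with any word of the latter kind in the third position. Hence all these words have the same third entry $K_3$, and $(K_1,K_2,K_3)$ is good.

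Otherwise, distinct words agree in exactly one position. After permuting the colours and naming the blocks, two of the words are $000$ and $011$. Any word not beginning with $0$ must end with $01$ or $10$. There is such a word, and by symmetry we may call it $101$. A further word cannot begin with $0$, as it would then avoid $0$ and $1$ in its last two positions and so disagree with $101$ everywhere. It cannot end with $01$ either. Thus it ends with $10$ and, to agree with $101$, it must be $110$. If $110$ does not occur, then $001$ is a good triple. If it does, then the four words give a tetrahedral partition.
\end{proof}

\begin{lemma}\label{lem:two}
For any two blocks of different colours, say $K_1$ and $K_2$, we have $H_1\cup H_2\ne\Omega$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $P=\Omega\setminus(H_2\cup S_1)$ and $Q=\Omega\setminus(H_1\cup S_2)$. Then $P\subset H_1\setminus S_1$ and $Q\subset H_2\setminus S_2$, and these sets are disjoint. By~\ref{B1}, no pair between $P$ and $Q$ is in $\Gamma_1$ or $\Gamma_2$, so all are in $\Gamma_3$. If both sets are non-empty, then they lie in one $3$-block. So, by~\ref{B4}, one of them, say $Q$, has weight at most $a$.

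Now $\Omega=H_1\cup S_2\cup Q$ and $w(H_1)\le2a$ by~\ref{B3}, so $w(S_2\cup Q)\ge a+b$. This gives $w(S_2)\ge b$, and so $w(H_2)\le a$ by~\ref{B3}. As $S_2\cup Q\subset H_2$ and $b>0$, this is a contradiction.
\end{proof}

\begin{lemma}\label{lem:good}
If the template has a good triple, then it is of Type I.
\end{lemma}
\begin{proof}
We first show that, after permuting the colours, there are a good triple and an element
\begin{equation}\label{eq:y}
y\in(K_1\setminus S_1)\cap(K_2\setminus H_2)\cap(K_3\setminus H_3).
\end{equation}

Suppose that some good triple has $U\subset K_1\cap K_2\cap K_3$. By~\ref{B3},
\[\sum_{i\in[3]}\big(w(H_i)+w(S_i)\big)\le6a<2w(\Omega).\]
So some $y$ lies in at most one of these six sets. As $S_i\subset H_i$, this $y$ is in $U$ and in at most one $H_i$, which gives~\eqref{eq:y}.

Suppose then that there is no such triple, and take any good triple. Without loss of generality, some $x\in U$ lies outside $K_1$, and hence in $K_2\cap K_3$. No edge of $\Gamma_1$ joins $x$ to $K_1$, so~\ref{B1} gives $K_1\subset N_2(x)\cup N_3(x)\subset H_2\cup H_3$. By Lemma~\ref{lem:two}, there is some $x'\notin H_2\cup H_3$. Then $x'\notin K_1$, so $x'\in U$, and so $x'\in K_2\cap K_3$. By~\ref{B2}, the set $\Omega\setminus(S_2\cup S_3)$ lies in $N_1(x')$, and hence in the $1$-block $K_1'\ne K_1$ containing $x'$. Being disjoint from $K_1$, this set also lies in $U$ and in $K_2\cap K_3$. Thus $(K_1',K_2,K_3)$ is a triple of the kind we have just excluded, a contradiction.

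Now take $y$ as in~\eqref{eq:y}, and let $B_i=N_i(y)$. By~\ref{B1} and~\ref{B2},
\[3a+b\le w(B_1)+w(B_2)+w(B_3)\le(a+b)+b+b.\]
Hence $a=b$, and $B_1,B_2,B_3$ partition $\Omega$ with weights $2a,a,a$. As $B_1\subset H_1$, $B_2\subset S_2$, and $B_3\subset S_3$, it follows from~\ref{B3} that $H_1=B_1$, $S_1=\emptyset$, and $H_i=S_i=B_i$ for $i\in\{2,3\}$. In particular, $U=B_1$.

Let $x\in B_1$. Then $N_1(x)\subset B_1$, and $x$ lies in a second block of the triple, say $K_2$. So $N_2(x)\subset B_2$, which forces $B_3\subset N_3(x)$. Therefore $x\in K_3$, and $N_3(x)\subset B_3$. The template is thus of Type I with $A=B_1$.
\end{proof}

\begin{lemma}\label{lem:tetra}
If the template is tetrahedral, then it is of Type I or Type II.
\end{lemma}
\begin{proof}
Relabel so that $A_0$ is a heaviest part, and let $K_i=A_0\cup A_i$ for $i\in[3]$.

\medskip
\noindent\textbf{Case I.} $w(A_0)\le a$. If $a=b$, then all four parts have weight $a$ and we have Type II. Suppose that $a>b$, so that $w(A_0)>b$. Each element of $A_0$ has a loop in some colour, so some $K_i$ is solid. For any solid $K_i$ we have $w(K_i)\le a+b$, either because $w(A_i)\le b$ or by~\ref{B4}. The two parts outside $K_i$ must then have weight $a$, so $w(A_0)=a$ and $w(A_i)=b$. As $a>b$, this holds for only one $i$, say $i=1$. For $i\in\{2,3\}$, then, $K_i$ is split, and its classes must be $A_0$ and $A_i$. We have Type I with $A=A_0$ and $(B_1,B_2,B_3)=(K_1,A_2,A_3)$.

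\medskip
\noindent\textbf{Case II.} $w(A_0)>a$. By~\ref{B4}, $w(A_i)\le b$ for each $i\in[3]$. We claim that
\begin{equation}\label{eq:alt}
A_i\subset S_i\qquad\text{or}\qquad w(K_i)\le a+b.
\end{equation}
Indeed, if $A_i\not\subset S_i$, then~\ref{B1} shows that $K_i$ is solid and $A_0\subset H_i$. Since $w(S_i)\le b$, we have $A_0\not\subset S_i$, so $A_i\subset H_i$ as well. This proves~\eqref{eq:alt}.

If $A_i\subset S_i$ for all $i\in[3]$, then $(K_1,K_2,K_3)$ is good and Lemma~\ref{lem:good} applies. So we may assume that $w(K_1)\le a+b$. Then $3a+b\le a+3b$, so $a=b$, $w(K_1)=2a$, and $w(A_2)=w(A_3)=a$. For $i\in\{2,3\}$, we get $A_i\subset S_i$ from~\eqref{eq:alt}, and then $H_i=A_i$ from~\ref{B3}. By~\ref{B2}, we again have Type I with $A=A_0$ and $(B_1,B_2,B_3)=(K_1,A_2,A_3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}\label{sec:stabproof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
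Take the subsequence and template given by Lemma~\ref{lem:template}. Suppose that $k=3$. Then $w(\Omega)=3a+b$, and $b>0$ by Theorem~\ref{thm:odd}. By Lemmas~\ref{lem:words}, \ref{lem:good}, and~\ref{lem:tetra}, the template is of Type I or Type II. Replacing each $x\in\Omega$ by $Y_x$ shows that the subsequence is of the same type.

Now let $k$ be even and $b=0$, so that $a=1$ and $w(\Omega)=k$. Every block has $S=\emptyset$, as the weights are positive. By~\ref{B1}, for each $x$, the sets $N_1(x),\dots,N_k(x)$ must then partition $\Omega$ into sets of weight exactly $1$. By~\ref{B2}, every block has $H=K$. Thus each solid block, and each class of a split block, has weight $1$, and these sets will give the cells. Moreover, $N_i(x)$ is the whole $i$-block of $x$ if this block is solid, and is the class opposite to $x$ otherwise. So we let the involution fix the solid blocks and exchange the classes of each split block.

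Each $x$ lies in $N_i(x)$ for exactly one $i$. The solid blocks of all colours therefore partition $\Omega$, and there are $k$ of them in total. Each colour has an even number of solid blocks, as $k$ is even, so some colour has none. Replacing each $x$ by $Y_x$, we get Type III.
\end{proof}

\section{Proof of Theorem~\ref{thm:extremal}: Extremal colourings}\label{sec:extremal}

Theorem~\ref{thm:extremal} is the combination of Lemmas~\ref{lem:I}, \ref{lem:II}, and~\ref{lem:III} below. Unless stated otherwise, Lemma~\ref{lem:full} is applied with $X=\emptyset$.

\subsection{Type I colourings}

\begin{lemma}\label{lem:I}
There is no bad sequence of Type I.
\end{lemma}
\begin{proof}
Take $A,B_1,B_2,B_3$ as in Definition~\ref{def:extremal}. By shrinking $A$, we may assume that $t_2+\Omega(n)\le|A|\le2n/3$ and that, for each $i$, every vertex of $A$ is joined in colour $i$ to all but $o(n)$ vertices of $B_i$. Each vertex outside $A$ sends at least $|A|/3$ edges of some colour to $A$, and for all but $o(n)$ vertices of $B_i\setminus A$ this holds for colour $i$. Move each exceptional vertex to a set $B_j$ for which it holds for colour $j$. Now $(A,A)$ and $(A,B_1\setminus A)$ are full in colour $1$, and $(A,B_i)$ is full in colour $i$ for $i\in\{2,3\}$.

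As $|G|=(n-1)+2(t_1-1)+1$, either $|B_i|\ge t_1$ for some $i\in\{2,3\}$, or $|B_1|\ge n$. In the first case, assign $V_2$ to $A$ and $V_1$ to $B_i$. In the second, assign $V_2$ to $A$, and divide $V_1$ between $A$ and $B_1\setminus A$ without exceeding the size of either set. In both cases, Lemma~\ref{lem:full} gives a monochromatic copy of $T$.
\end{proof}

\subsection{Type II colourings}

Here, all four parts may be slightly too small to hold $V_2$. When this happens, we will find vertices which link two pairs of the same colour, and there will be enough of them to make up the deficit.

\begin{lemma}\label{lem:II}
There is no bad sequence of Type II.
\end{lemma}
\begin{proof}
Take $A_0,\dots,A_3$ as in Definition~\ref{def:extremal}. Delete $o(n)$ vertices from each so that, for $i\ne j$, every vertex of $A_i$ is joined in colour $i\oplus j$ to all but $o(n)$ vertices of $A_j$. Say that $v\in V(G)$ \emph{sees} $A_i$ in a colour if it sends at least $n/10$ edges of that colour to $A_i$. Every vertex sees every $A_i$ in some colour. Call $v$ a \emph{bridge} if, for some $i\ne j$, it sees both $A_i$ and $A_j$ in one colour other than $i\oplus j$. Let $Z$ be the set of bridges, and note that $Z$ is disjoint from every $A_i$.

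Let $v\notin Z$. For each colour $\ell$, the indices of the sets which $v$ sees in colour $\ell$ lie in an edge $e_\ell$ of $K_4$ with colour $\ell$. The edges $e_1,e_2,e_3$ intersect pairwise and cover all four indices, so they form a star. If $i$ is its centre, then $v$ sees $A_j$ in colour $i\oplus j$ for every $j\ne i$. We can therefore partition $V(G)\setminus Z$ into sets $A_i^+\supset A_i$ so that every vertex of $A_i^+$ has this property. Each pair $(A_i^+,A_j^+)$ with $i\ne j$ is then full in colour $i\oplus j$.

\medskip
\noindent\textbf{Case A.} Some $A_i^+$, say $A_0^+$, has at least $t_2$ vertices. Take $U\subset A_0^+$ with $|U|=t_2$. As $t_2=(1/2+o(1))n$, the sets $U$ and $A_0$ differ in $o(n)$ vertices. Partition the other $3t_1-2$ vertices into sets $U_i\supset A_i$, $i\in[3]$, so that each vertex of $U_i$ sees $A_0$ in colour $i$. Then $(U,U_i)$ is full in colour $i$, and some $U_i$ has at least $t_1$ vertices. Lemma~\ref{lem:full} gives a copy of $T$ in this colour.

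\medskip
From now on, assume that $|A_i^+|\le t_2-1$ for all $i$. Then $Z\ne\emptyset$ and, for each $i$,
\begin{equation}\label{eq:deficit}
|A_i^+|\ge3t_1+t_2-2-|Z|-3(t_2-1)>t_1-|Z|.
\end{equation}
There are $12$ choices for the pair $\{i,j\}$ and the colour in the definition of a bridge. By symmetry, we may assume that a set $Z'$ of at least $|Z|/12$ bridges all see $A_1$ and $A_2$ in colour $1$. The two pairs with colour $1$ are $(A_0,A_1)$ and $(A_2,A_3)$, and we now work in $G_1$.

\medskip
\noindent\textbf{Case B.} $|Z|\le\sqrt n$. Take $T_1$, $T_2$, and $x$ as in Corollary~\ref{cor:bridge}. Each $T_j$ has at least $(n/3-1)/\Delta(T)\ge\sqrt n$ vertices in each of $V_1$ and $V_2$. Hence each $T_j-x$ has at most $t_1-\sqrt n$ vertices in each of $V_1$ and $V_2$. By~\eqref{eq:deficit}, this contradicts Corollary~\ref{cor:bridge} for the pairs $(A_1^+,A_0^+)$ and $(A_2^+,A_3^+)$ and any $z\in Z'$.

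\medskip
\noindent\textbf{Case C.} $|Z|>\sqrt n$. Consider the edges between $Z'$ and $A_1\cup A_2$. Repeatedly delete any vertex of $A_1\cup A_2$ with fewer than $n^{2/5}$ remaining neighbours in $Z'$, and any vertex of $Z'$ with fewer than $n/20$ remaining neighbours in $A_1$ or in $A_2$. Deletions of the first kind remove at most $2n^{7/5}$ edges in total, and each deleted vertex of $Z'$ has lost at least $n/20$ edges to them. So at most $40n^{2/5}<|Z'|$ vertices of $Z'$ are deleted. Let $A_1'$, $Z''$, and $A_2'$ be the remaining sets. Then $Z''\ne\emptyset$ and $|A_1'|,|A_2'|\ge n/20$. In the sequence
\begin{equation}\label{eq:chain}
A_0,\ A_1',\ Z'',\ A_2',\ A_3,
\end{equation}
every vertex has at least $n^{2/5}$ neighbours in each set next to its own.

Let $X_0$ be given by Lemma~\ref{lem:trees}\ref{t:cut} with $\xi=10^{-3}$, and let $X_1$ consist of the vertices of $V_1$ which lie in $X_0$ or have a neighbour in $X_0$. The vertices of $X_0\cap V_2$ are isolated in $T-X_1$, so no component of $T-X_1$ has more than $\xi n$ vertices. For each component independently, with probability $1/2$ assign its vertices in $V_1$ to $A_0$ and its vertices in $V_2$ to $A_1$. Otherwise, assign them to $A_3$ and $A_2$, respectively. By Lemma~\ref{lem:mcd}, there is an outcome in which each $A_i$ is assigned at most $2n/5$ vertices.

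By Lemma~\ref{lem:trees}\ref{t:closed}, there is a closed set $X$ of size $n^{o(1)}$ which contains $X_1$ and all its neighbours. Embed the forest $T[X]$ greedily along~\eqref{eq:chain}, sending $X_1$ into $Z''$ and every other vertex into the set in~\eqref{eq:chain} corresponding to its assignment. Each vertex of $X$ with a neighbour outside $X$ is embedded into some $A_i$, and that neighbour is assigned to the other set of the same colour $1$ pair. So~\ref{A3} holds, and Lemma~\ref{lem:full}, applied with the sets $A_0,\dots,A_3$, gives a copy of $T$ in $G_1$.
\end{proof}

\subsection{Type III colourings}

\begin{lemma}\label{lem:III}
There is no bad sequence of Type III.
\end{lemma}
\begin{proof}
Delete $o(n)$ vertices from each cell so that every vertex of an $i$-cell $P$ is joined in colour $i$ to all but $o(n)$ vertices of $P^*$. Then $(P,P^*)$ is full in colour $i$. Say that $v\in V(G)$ \emph{sees} an $i$-cell if it sends at least $n/(2k^2)$ edges of colour $i$ to it.

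Suppose that a vertex sees two distinct $i$-cells $P$ and $Q$, and apply Corollary~\ref{cor:bridge} to $(P,P^*)$ and $(Q,Q^*)$. As $P\ne Q$ and $P^*\ne Q^*$, the vertices of $V_1$ in $T_1-x$ and in $T_2-x$ are assigned to different cells. So each cell is assigned at most $\lceil2n/3\rceil+t_2=(2/3+o(1))n$ vertices, a contradiction.

Thus each vertex sees at most one cell of each colour. A vertex which sees no $1$-cell would have total degree at most
\[(k-1)n+k^2\cdot\frac{n}{2k^2}+o(n)<|G|-1.\]
So every vertex sees exactly one $1$-cell. As $|G|=k(t_1-1)+1$, there is a $1$-cell $P$ for which the set $U$ of vertices seeing $P$ has size at least $t_1$.

The vertices of any $1$-cell $Q$ see $Q^*$. Hence $U$ consists of $P^*$ and $o(n)$ vertices outside the $1$-cells, and, as $P\ne P^*$, it is disjoint from $P$. The pair $(U,P)$ is therefore full in colour $1$. Assigning $V_1$ to $U$ and $V_2$ to $P$, we get a copy of $T$ in $G_1$ from Lemma~\ref{lem:full}.
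\end{proof}

\end{document}
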